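\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}

\begin{document}

\title{Genuine conformal Killing tensors on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected homogeneous Riemannian 3-manifolds carrying a conformal Killing tensor which is not a Killing tensor modulo the metric. No invariance of the tensor and no bound on its degree are assumed. Apart from the symmetric spaces, they form two countable families: the spaces $E(\kappa,\tau)$ for which $1-\kappa/4\tau^2$ is a rational square, including infinitely many Berger spheres, and solvable groups indexed by the critical points of the Legendre polynomials. We compute the least degree of such a tensor, which can be arbitrarily large, and give examples in every dimension. We also show that every Killing tensor on a simply connected homogeneous 3-manifold is a polynomial in the metric and the Killing vector fields.
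\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor field on a Riemannian manifold can be read as a function on the cotangent bundle, polynomial in the momenta. It is a Killing tensor if this function is conserved along all geodesics, and a conformal Killing tensor if its derivative along the geodesic flow is divisible by the metric. The second condition is conformally invariant; see \cite{DS}, \cite{HMS} for the general theory.

Adding a multiple of the metric to a Killing tensor always gives a conformal Killing tensor. Following del Barco and Moroianu \cite{dBM}, such tensors are called \emph{of Killing type}, and all the others \emph{genuine}. The classical genuine examples live on conformally flat spaces. Criteria for being of Killing type, with examples on special Einstein products, were recently given by Goodwin, Gover and Leistner \cite{GGL}. The existence problem for genuine tensors was studied in \cite{dBM} for \emph{left-invariant} tensors on Lie groups. There are none on 2-step nilpotent groups, on groups of dimension at most 3, or on several classes of 4-dimensional groups.

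A companion problem asks whether every Killing tensor is \emph{decomposable}, that is, a polynomial in the metric and the Killing vector fields. This holds in constant curvature \cite{Ta}, \cite{Th}, and for left-invariant tensors on almost abelian groups \cite{BBM}. For symmetric spaces see \cite{MN}; for Lie groups the question is part of \cite[Problem 60]{BKM}.

Here we solve both problems in dimension 3, for all homogeneous metrics and all tensors, invariant or not. Killing tensors turn out to be always decomposable (Theorem \ref{teo:dec}). Genuine tensors, in contrast with the invariant case, do exist, and their existence is an arithmetic property of the metric (Theorem \ref{teo:main}). Outside the symmetric spaces they occur exactly in two families. The first consists of the Berger spheres and their analogues on $\widetilde\SL_2(\R)$ for which $1-\kappa/4\tau^2$ is the square of a rational number. The second consists, up to scale, of the metrics
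\begin{equation}\label{eq:S}
dt^2+e^{-2kt}dy_1^2+2\mu e^{-(2k+1)t}dy_1dy_2+e^{-(2k+2)t}dy_2^2
\end{equation}
where $k\ge2$ is an integer and $\mu$ is a critical point of the Legendre polynomial $P_k$. In both families the least degree of a genuine tensor is unbounded. As a consequence, the analogue of the Ferrand--Obata theorem for conformal Killing tensors fails in degree 2.

The paper is organized as follows. Section 2 fixes the notation and lists the metrics to be considered. Section 3 treats simple groups by following null geodesics in complex time. This use of monodromy goes back to Ziglin \cite{Zi}, and the quantity we compute is a complex version of the rotation angle of a rigid body \cite{Mo}. The rationality condition is akin to the one that closes up null geodesics of Lorentzian metrics on circle bundles, cf.\ \cite{Gu}. In Section 4 we reduce the solvable case to a single ordinary differential equation, by an argument modelled on the Kolchin--Ostrowski theorem \cite{Ko}. Section 5 contains the classification, and Section 6 gives examples in higher dimensions.

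None of our genuine tensors is left-invariant. The question of \cite{dBM}, whether a left-invariant genuine tensor exists in some dimension, is not settled here.

\section{Conformal Killing tensors}

\subsection{Generalities}

Let $(M,g)$ be a connected Riemannian manifold of dimension at least 3. We view symmetric $p$-tensors, with complex coefficients, as functions on $T^*M$ which are homogeneous polynomials of degree $p$ on the fibres. Let $H$ be the squared norm and $X$ the Hamiltonian vector field of $\frac12H$. Up to constants, $X$ and multiplication by $H$ are the operators $\mathrm d$ and $\mathrm L$ of \cite{dBM}. We write $K\equiv K'$ if $K-K'$ is divisible by $H$. As $H$ is irreducible on each complexified fibre, this means that $K=K'$ on the complex null cone.

\begin{defi}
A tensor $K$ is \emph{Killing} if $XK=0$ and \emph{conformal Killing} if $XK\equiv0$. A conformal Killing tensor is \emph{of Killing type} if $K\equiv P$ for some Killing tensor $P$, and \emph{genuine} otherwise.
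\end{defi}

If $K$ is genuine, so is its real or its imaginary part, so complex coefficients are harmless. Let $\cC=\bigoplus_p\cC^p$ be the algebra of conformal Killing tensors modulo $H$. It has subalgebras
\[\cV\subseteq\cK\subseteq\cC,\]
where $\cK$ is the image of the Killing tensors and $\cV$ is generated by the Killing vector fields. Genuine tensors exist if and only if $\cK\ne\cC$.

We use the fact that each $\cC^p$ is finite-dimensional \cite{DS}. The same then holds for the space of Killing $p$-tensors, by induction on $p$. These spaces are representations of the isometry group.

\begin{lm}\label{lm:dec}
If $\cK=\cV$, then every Killing tensor is decomposable.
\end{lm}

\begin{proof}
A Killing tensor is of the form $\Phi+HR$, with $\Phi$ a polynomial in Killing vector fields. Then $XR=0$, and we conclude by induction on the degree.
\end{proof}

\subsection{Homogeneous metrics in dimension 3}

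A 3-dimensional Lie algebra is simple or solvable. In the simple case there is an orthonormal basis with
\[[e_2,e_3]=\lambda_1e_1,\qquad[e_3,e_1]=\lambda_2e_2,\qquad[e_1,e_2]=\lambda_3e_3,\]
where the \emph{Milnor constants} $\lambda_i$ are real and non-zero \cite{Mi}. Recall that $E(\kappa,\tau)$ is the simply connected space fibred by a unit Killing field over a surface of constant curvature $\kappa$, with constant bundle curvature $\tau$. For $\kappa\tau\ne0$ it is the simple group with Milnor constants $(\kappa/2\tau,\kappa/2\tau,2\tau)$, see \cite{Da}. It is a Berger sphere if $\kappa>0$, round when $\kappa=4\tau^2$.

A solvable algebra has a 2-dimensional abelian ideal. The corresponding simply connected Riemannian group $G_D=\R^2\rtimes\R$ is determined by a real $2\times2$ matrix $D$. In coordinates $(y,t)$, with momenta $(\eta,z)$,
\begin{equation}\label{eq:HD}
H=z^2+V,\qquad V(t,\eta)=|e^{tD}\eta|^2 .
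\end{equation}

\begin{pro}\label{pro:list}
Up to scale, a simply connected homogeneous Riemannian $3$-manifold is isometric to one of the following:
\begin{enumerate}
\item a symmetric space $\R^3$, $S^3$, $H^3$, $S^2\times\R$ or $H^2\times\R$;
\item a simple group with three distinct Milnor constants;
\item $E(\kappa,\tau)$ with $\kappa\tau\ne0$ and $\kappa\ne4\tau^2$;
\item $G_D$, where $D+D^T$ is not scalar and $D$ is invertible or nilpotent.
\end{enumerate}
\end{pro}

\begin{proof}
Except for $S^2\times\R$, the manifold is a Lie group with a left-invariant metric \cite[Theorem 2.4]{MP}. The simple groups fall under (1), (2) or (3). If $D+D^T$ is scalar, $G_D$ has constant curvature. There remains the case where, after scaling, $D$ has eigenvalues $1$ and $0$. In a basis of unit eigenvectors, $V=(e^t\eta_1-\mu\eta_2)^2+(1-\mu^2)\eta_2^2$ with $|\mu|<1$. Hence
\[g=dt^2+e^{-2t}dy_1^2+(1-\mu^2)^{-1}(dy_2+\mu e^{-t}dy_1)^2 .\]
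This is $H^2\times\R$ if $\mu=0$, and $E(-1,\tau)$ with $\tau\neq0$ otherwise.
\end{proof}

\section{Conformal Killing tensors on simple groups}

Let $G$ be a simply connected simple group of dimension 3 with a left-invariant metric. We identify the complexified dual of its Lie algebra with $\mathfrak{sl}_2(\C)$ by an invariant form $\langle\,,\rangle$, and write $u$ for the position and $m$ for the left-trivialized momentum. Up to non-zero constant factors, which play no role, $H=\langle m,Am\rangle$ with $A$ symmetric of eigenvalues $a_i=1/\lambda_i$, and $X$ is the system
\begin{equation}\label{eq:euler}
\dot u=u\,Am,\qquad\dot m=[m,Am].
\end{equation}
The components of $\Ad_um$ are the Killing vector fields generating left translations.

Every finite-dimensional representation of $G$ is a sum of representations $\Sym^n\C^2$ of $\SL_2(\C)$. Let $\cN=\{H=0\}\subset\mathfrak{sl}_2(\C)$. Call a homogeneous polynomial map $\psi:\cN\to\Sym^n\C^2$ \emph{admissible} if $u\psi(m)$ is a first integral of \eqref{eq:euler} on $\SL_2(\C)\times\cN$. Decomposing $\cC^p$ into irreducible submodules, we see that it is spanned by the components of the functions $u\psi(m)$, with $\psi$ admissible of degree $p$. Killing tensors are described in the same way, with $\mathfrak{sl}_2(\C)$ in place of $\cN$.

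We write $m\cdot\psi$ for the Lie algebra action. We also use the equivariant identification of $\mathfrak{sl}_2(\C)$ with $\Sym^2\C^2$ given by
\begin{equation}\label{eq:ident}
m=\begin{pmatrix}h&e\\f&-h\end{pmatrix}\longmapsto-e\,\epsilon_1^2+2h\,\epsilon_1\epsilon_2+f\,\epsilon_2^2 .
\end{equation}

\subsection{Three distinct constants}

\begin{pro}\label{pro:tri}
If the Milnor constants are pairwise distinct, then $\cC=\cV$.
\end{pro}

\begin{proof}
Identify $\mathfrak{sl}_2(\C)$ with $(\C^3,\times)$, so that $\langle\,,\rangle$ is the standard bilinear form and $A=\mathrm{diag}(a_1,a_2,a_3)$. Since the $a_i$ are distinct and non-zero,
\[\Gamma=\{m\in\cN\ |\ \langle m,m\rangle=1\}\]
is a smooth connected curve, the affine part of an elliptic quartic. The vector field $\dot m=m\times Am$ is tangent to $\Gamma$ and has no zero there, as $\Gamma$ contains no eigenvector of $A$. We can therefore solve \eqref{eq:euler} in complex time $T$ along any loop of $\Gamma$ based at a point $m_0$, starting from $u=1$. The endpoint $u_1$ fixes $m_0$, and it fixes $\psi(m_0)$ for every admissible $\psi$. We claim that for a suitable loop $u_1$ has infinite order.

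The vector $W=\Ad_u(Am)$ is orthogonal to $\Ad_um=m_0$, because $H=0$. Let $W_\pm=W_1\pm iW_2$, where $W_1,W_2$ are its coordinates in an oriented orthonormal basis of $m_0^\perp$. Then $W_+W_-=w:=\langle Am,Am\rangle$ and $\dot W=\Ad_u(A\dot m)$, so
\[
\frac{d}{dT}\log\frac{W_+}{W_-}=\frac{2i}{w}\det(m,Am,A\dot m)=\frac{2i}{w}\langle\dot m,A\dot m\rangle .
\]
The identity $A(v\times v')=\det A\,(A^{-1}v\times A^{-1}v')$ gives
\[\langle\dot m,A\dot m\rangle=\det A\,\big(\langle A^{-1}m,m\rangle H-\langle m,m\rangle^2\big)=-\det A .\]
On $\Gamma$ we have $(a_1-a_2)(a_1-a_3)m_1^2=w+a_2a_3$, and cyclically. Differentiating, and using $\dot m_1=(a_3-a_2)m_2m_3$, we obtain
\[\dot w^2=-4F(w),\qquad F(w):=(w+a_2a_3)(w+a_1a_3)(w+a_1a_2).\]
Consequently
\begin{equation}\label{eq:period}
d\log\frac{W_+}{W_-}=-\det A\,\frac{dw}{w\sqrt{F(w)}},\qquad\text{where }\sqrt F=\frac{\dot w}{2i}.
\end{equation}

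The cubic $F$ has three distinct non-zero real roots. It is positive on two intervals, and the closure of at least one of them, say $I$, does not contain $0$. The real oval over $\bar I$ is a closed cycle on the compact elliptic curve of $\sqrt F$. The period of \eqref{eq:period} along it is $\pm2\det A\int_Idw/(w\sqrt F)$, a non-zero real number. Outside finite sets, $\Gamma$ is a finite covering of this curve. So a multiple of a small perturbation of the oval lifts to a loop in $\Gamma\setminus\{w=0\}$. Along this loop $W_+/W_-$ is multiplied by a number of modulus different from 1, which proves the claim.

The stabilizer of $m_0$ in $\SL_2(\C)$ is a one-dimensional torus, in which the powers of $u_1$ are Zariski dense. Hence $m_0\cdot\psi(m_0)=0$. This holds at every point of the loop, so $m\cdot\psi(m)=0$ on $\Gamma$, and on $\cN$ by homogeneity.

A non-zero semisimple $m$ is injective on $\Sym^n\C^2$ for $n$ odd, and its kernel is spanned by $m^j$ for $n=2j$. Thus $\psi=0$ or $\psi=\phi\,m^j$. Since $m^j\ne0$ for $m\ne0$, the function $\phi$ is regular on $\cN\setminus\{0\}$, hence polynomial because the cone $\cN$ is normal. Now $u\psi=\phi\,(\Ad_um)^j$, so $\phi$ is a first integral and is constant on $\Gamma$. Being homogeneous, it is a multiple of a power of $\langle m,m\rangle=\langle\Ad_um,\Ad_um\rangle$. The components of $u\psi$ therefore lie in $\cV$.
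\end{proof}

\subsection{Two equal constants}

Consider now $E(\kappa,\tau)$ with $\kappa\tau\ne0$ and $\kappa\ne4\tau^2$. Choose $q\in\C\setminus\{0,\pm1\}$ with $q^2=1-\kappa/4\tau^2$. In the notation of \eqref{eq:ident}, and with $\sigma=\mathrm{diag}(1,-1)$, we may assume
\[Am=m-q^2h\sigma,\qquad H=(1-q^2)h^2+ef .\]
Then $\dot m=q^2h[\sigma,m]$. In particular $h$ is a Killing vector field.

\begin{pro}\label{pro:axial}
On these spaces $\cK=\cV$, and $\cC\ne\cK$ if and only if $q$ is rational. If $|q|=a/b$ in lowest terms, the least degree of a genuine tensor is $(a+b)/2$ for $a+b$ even, and $a+b$ for $a+b$ odd.
\end{pro}

\begin{proof}
We parametrize $\cN$ by $h=\alpha\beta$, $f=\beta^2$, $e=(q^2-1)\alpha^2$. Polynomials of degree $p$ on $\cN$ are the polynomials of degree $2p$ in $\alpha,\beta$, and the flow lifts to $\dot\alpha=q^2h\alpha$, $\dot\beta=-q^2h\beta$. The vectors
\[\zeta_\pm=(1\pm q)\alpha\,\epsilon_1+\beta\,\epsilon_2\]
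satisfy $m\zeta_\pm=\pm qh\,\zeta_\pm$ and $\dot\zeta_\pm=q^2h\sigma\zeta_\pm$. By \eqref{eq:euler},
\begin{equation}\label{eq:zeta}
X(u\zeta_\pm)=\pm qh\,u\zeta_\pm .
\end{equation}

Since $\det(\zeta_+,\zeta_-)=2q\alpha\beta$, every $\psi:\cN\to\Sym^n\C^2$ of degree $p$ is a unique linear combination of the terms
\begin{equation}\label{eq:terms}
\alpha^i\beta^j\zeta_+^k\zeta_-^l,\qquad i,j\in\mathbb Z,\quad k,l\ge0,\quad k+l=n,\quad i+j+k+l=2p .
\end{equation}
By \eqref{eq:zeta}, $\psi$ is admissible if and only if all its terms satisfy
\begin{equation}\label{eq:res}
k-l=q(j-i).
\end{equation}
For fixed $n$ and $p$, either of the exponents $i$, $j$ then determines the whole term. Moreover $\zeta_\pm$ do not vanish on the axes $\alpha=0$ and $\beta=0$, away from the origin. So poles along these axes cannot cancel, and $i,j\ge0$ in all terms. We conclude that the admissible maps are spanned by the terms \eqref{eq:terms} with $i,j\ge0$ satisfying \eqref{eq:res}.

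Under \eqref{eq:ident} we have $\zeta_+\zeta_-=m$. A term with $k=l$ has $i=j$ and equals $h^im^k$, so it yields elements of $\cV$.

Next, let $u\psi(m)$ be a first integral on all of $\SL_2(\C)\times\mathfrak{sl}_2(\C)$. The solution of \eqref{eq:euler} through $(u,m)$ is
\[\big(u\,e^{Tm}e^{-Tq^2h\sigma},\ e^{Tq^2h\sigma}me^{-Tq^2h\sigma}\big).\]
Taking $T=2\pi i/q^2h$ shows that $e^{Tm}$ fixes $\psi(m)$. For a dense set of $m$ this element is semisimple of infinite order, so $m\cdot\psi(m)=0$ identically. Thus $\cK$ is annihilated by the vector field $Y$ given by $\dot u=um$, $\dot m=0$. On the other hand, $Y$ multiplies the function defined by a term \eqref{eq:terms} by $(k-l)qh$. It follows that $\cK=\cV$, and that the terms with $k\ne l$ yield genuine tensors.

Such terms exist if and only if $q$ is rational. For $q=a/b$, condition \eqref{eq:res} reads $k-l=ad$, $j-i=bd$ with $d\in\mathbb Z$. Then $2p\ge(a+b)|d|$, and $(a+b)d$ is even. The resulting bound is attained by $\beta^b\zeta_+^a$ if $a+b$ is even, and by its square otherwise.
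\end{proof}

\begin{ex}\label{ex:berger}
The Berger sphere with $\kappa/4\tau^2=8/9$ has $q=1/3$. The two components of $u\,(\frac43hf,\,f^2)^T$ are genuine conformal Killing 2-tensors on it.
\end{ex}

\section{Conformal Killing tensors on solvable groups}

Throughout this section $G_D$ is as in Proposition \ref{pro:list}(4), and a prime on a function of $t$ denotes $\partial_t$. By \eqref{eq:HD},
\[X=z\partial_t-\tfrac12V'\partial_z+\tfrac12\big(V_{\eta_1}\partial_{y_1}+V_{\eta_2}\partial_{y_2}\big).\]
The functions $\eta_1$, $\eta_2$ and $\Delta=z+\langle y,D\eta\rangle$ are Killing vector fields. The function $V$ has one of two forms.

(A) Suppose $D$ has distinct eigenvalues $w_1,w_2\in\C$. Its eigenvectors are not isotropic, since $D+D^T$ is not scalar. In a basis of unit eigenvectors,
\[V=\eta_1^2e^{2w_1t}Q(s),\qquad Q(s)=1-2\mu s+s^2,\qquad s=\frac{\eta_2}{\eta_1}e^{(w_2-w_1)t},\]
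with $\mu^2\ne1$.

(B) Suppose $D$ is a Jordan block with eigenvalue $w$. For generic real $\eta$, after a translation in $t$, we have $V=c\,e^{2wt}(t^2+\nu)$ with $c,\nu>0$.

In both cases $V(\cdot,\eta)$ has a complex zero for generic real $\eta$.

\subsection{Reduction to an ordinary differential equation}

Let $\cE$ be the ring of exponential polynomials, spanned by the functions $t^je^{\lambda t}$ with $\lambda\in\C$.

\begin{lm}\label{lm:form}
Every element of $\cC$ is represented by a polynomial in $y,\eta,z$ with coefficients in $\cE$. If $D$ is invertible, every Killing tensor is such a polynomial.
\end{lm}

\begin{proof}
If $D$ is invertible, $\partial_{y_1}$ and $\partial_{y_2}$ lie in the derived algebra. By Lie's theorem they act nilpotently on every finite-dimensional representation. If $D$ is nilpotent, $G_D$ is the Heisenberg group. The weights of its Lie algebra on $\cC^p$ form a finite set of characters, invariant under the isotropy circle. This circle rotates the abelianization, so all weights vanish and the action is again nilpotent. In both cases the tensors are polynomial in $y$. The isometries $(y,t)\mapsto(e^{rD^T}y,t+r)$ act on these finite-dimensional spaces by a matrix exponential in $r$, which gives the dependence on $t$.
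\end{proof}

Consider the derivation
\[Z=(D\eta)_2\,\partial_{y_1}-(D\eta)_1\,\partial_{y_2}.\]
It commutes with $X$ and annihilates $H$, $\eta_1$, $\eta_2$ and $\Delta$. We shall need the next lemma at arbitrary energy $E$.

\begin{lm}\label{lm:ode}
Let $E\in\C$ be such that $V(\cdot,\eta)-E$ has a complex zero for generic real $\eta$. Let $K\in\cE[y,\eta,z]$ be such that $XK$ is divisible by $H-E$.
\begin{enumerate}
\item If $K$ does not depend on $y$, it is congruent modulo $H-E$ to a polynomial in $\eta$.
\item If $ZK$ is not divisible by $H-E$, then for generic real $\eta$ the equation
\begin{equation}\label{eq:ode}
(V-E)\varphi'+\tfrac12V'\varphi=V
\end{equation}
has a solution $\varphi\in\cE$.
\end{enumerate}
Moreover, for generic real $\eta$, equation \eqref{eq:ode} has at most one entire solution.
\end{lm}

\begin{proof}
Fix a generic real $\eta$ and work in the ring $R=\cE\oplus z\cE$, where $z^2=E-V$. For $\chi,\varphi\in\cE$,
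\begin{equation}\label{eq:XR}
X(\chi+z\varphi)=z\chi'-\big((V-E)\varphi'+\tfrac12V'\varphi\big).
\end{equation}
If $\varphi$ is entire and the bracket vanishes, then $(V-E)\varphi^2$ is a constant with a zero, so $\varphi=0$. This proves (1) and the last assertion.

For (2), note that $\eta$ and $D\eta$ are independent. Hence $R[y_1,y_2]=R[\Delta,\xi]$ with $\xi=\langle y,\eta\rangle$. Here $X\Delta=0$, $X\xi=V$, and $Z$ is a non-zero multiple of $\partial_\xi$. Write $K=\sum_i\Delta^iK_i$ with $K_i\in R[\xi]$. Each $K_i$ is annihilated by $X$, and one of them is of the form $f_d\xi^d+f_{d-1}\xi^{d-1}+\cdots$ with $d\ge1$ and $f_d\ne0$. Then $Xf_d=0$, so $f_d$ is a constant, and $Xf_{d-1}=-d\,f_dV$. Writing $f_{d-1}=d\,f_d(\chi+z\varphi)$ and using \eqref{eq:XR}, we obtain \eqref{eq:ode}.
\end{proof}

\begin{lm}\label{lm:Z}
If $K\in\cC$ and $ZK=0$ in $\cC$, then $K\in\cV$.
\end{lm}

\begin{proof}
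Let $K_d$ be the part of $K$ of highest degree $d$ in $y$. Its coefficients are conformal Killing and independent of $y$, so they are polynomials in $\eta$ by Lemma \ref{lm:ode}(1). As $ZK_d=0$, we get $K_d=f(\eta)\langle y,D\eta\rangle^d$ with $f$ rational.

If $D$ is invertible, the two components of $D\eta$ are coprime, so $f$ is a polynomial. Then $K-f\Delta^d$ has lower degree in $y$, and we conclude by induction.

If $D$ is nilpotent, we may assume $D\eta=(0,\eta_1)$. Then $H=z^2+\eta_1^2+(\eta_2+t\eta_1)^2$ and $\Delta=z+y_2\eta_1$. The denominator of $f$ is a power of $\eta_1$, so the same induction gives $\eta_1^NK\equiv\Phi(\eta_1,\eta_2,\Delta)$ for some $N$ and some polynomial $\Phi$. There is a further Killing vector field
\[\rho=\frac{\eta_2^2+\Delta^2-H}{\eta_1}=2(y_2z-t\eta_2)+(y_2^2-t^2-1)\eta_1 .\]
Suppose that $\eta_1^NK\equiv\Phi(\eta_1,\eta_2,\Delta,\rho)$ with $N\ge1$. On the set $\eta_1=H=0$ we have $\Delta=\pm i\eta_2$ and $\rho=2\eta_2(\pm iy_2-t)$. The only relation between $\eta_2,\Delta,\rho$ on this set is therefore $\eta_2^2+\Delta^2=0$. Since $\Phi$ vanishes there,
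\[\Phi=\eta_1\Phi_1+(\eta_2^2+\Delta^2)\Phi_2\equiv\eta_1(\Phi_1+\rho\Phi_2)\]
for some polynomials $\Phi_1,\Phi_2$. We can thus lower $N$ until $N=0$.
\end{proof}

\subsection{The Legendre groups}

For an integer $k\ge1$ and $|\mu|<1$, let $S(k,\mu)$ be the group of type (A) with $w_1=k$ and $w_2=k+1$. After rescaling $y$, its metric is \eqref{eq:S}. We shall use the expansion at infinity
\begin{equation}\label{eq:gen}
Q(s)^{-1/2}=\sum_{j\ge0}P_j(\mu)s^{-j-1}
\end{equation}
and the following consequences of the recurrence relations for Legendre polynomials:
\begin{equation}\label{eq:leg}
(k+1)(P_{k+1}-2\mu P_k+P_{k-1})=P_{k-1}-\mu P_k=\frac{1-\mu^2}{k}\,\frac{dP_k}{d\mu}.
\end{equation}
The $k-1$ critical points of $P_k$ all lie in $(-1,1)$.

\begin{pro}\label{pro:nec}
If $\cC\ne\cV$, then $G_D$ is homothetic to $S(k,\mu)$, where $k\ge2$ and $\mu$ is a critical point of $P_k$.
\end{pro}

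\begin{proof}
By Lemmas \ref{lm:form}, \ref{lm:ode} and \ref{lm:Z}, equation \eqref{eq:ode} with $E=0$ has a solution $\varphi\in\cE$ for generic real $\eta$.

In case (B) the equation reads $(t^2+\nu)(\varphi'+w\varphi)+t\varphi=t^2+\nu$. The operator on the left preserves each space $e^{\lambda t}\C[t]$, so by uniqueness $\varphi$ is a polynomial. It is non-zero and vanishes at $\pm i\sqrt\nu$, so its degree is at least 2. The left-hand side then has degree at least 3, a contradiction.

In case (A), $V'/V$ has period $2\pi i/(w_2-w_1)$. By uniqueness $\varphi$ has this period too, so $\phi=(w_2-w_1)\varphi$ is a Laurent polynomial in $s$. With $\theta=s\,d/ds$ and $\nu=w_1/(w_2-w_1)$, the equation becomes
\begin{equation}\label{eq:laurent}
Q\,\theta\phi+\big(\nu Q+\tfrac12\theta Q\big)\phi=Q .
\end{equation}
The operator on the left sends $s^j$ to
\[(j+\nu)s^j-\mu(2j+2\nu+1)s^{j+1}+(j+\nu+1)s^{j+2}.\]
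The solution $\phi$ is non-zero and vanishes at the roots of $Q$, so it is not constant. Either its lowest exponent $j$ is negative, and then $\nu=-j$, or its highest exponent $j$ is positive, and then $-1-\nu=j$. Exchanging $w_1$ and $w_2$ replaces $\nu$ by $-1-\nu$. We may thus assume that $\nu=k$ is a positive integer.

Now $w_1/w_2=k/(k+1)$, so the eigenvalues are real and $G_D$ is homothetic to $S(k,\mu)$. Equation \eqref{eq:laurent} says that
\[s^{k-1}\sqrt Q\,ds=d\big(s^k\phi\sqrt Q\big).\]
The left-hand side therefore has no residue at infinity. By \eqref{eq:gen} this means $P_{k+1}-2\mu P_k+P_{k-1}=0$. By \eqref{eq:leg}, $\mu$ is a critical point of $P_k$, which forces $k\ge2$.
\end{proof}

\begin{pro}\label{pro:suff}
Let $\mu$ be a critical point of $P_k$. On $S(k,\mu)$ one has $\cV=\cK\ne\cC$, and the least degree of a genuine tensor is $k$.
\end{pro}

\begin{proof}
We first describe the Killing tensors. Let $E\ne0$. The function $V-E$ is a non-constant polynomial in $e^t$ with non-zero constant term, so Lemma \ref{lm:ode} applies. A solution $\varphi\in\cE$ of \eqref{eq:ode} is $2\pi i$-periodic by uniqueness, hence a Laurent polynomial in $e^t$. A highest exponent $j>0$ would produce the uncancelled term $(j+k+1)\eta_2^2e^{(j+2k+2)t}$, and a lowest exponent $j<0$ the uncancelled term $-Eje^{jt}$. So $\varphi$ is constant, which is impossible as $V'$ is not proportional to $V$. For a Killing tensor $P$, it follows that $ZP$ is divisible by $H-E$ for every $E\ne0$. Hence $ZP=0$, and $\cK=\cV$ by Lemma \ref{lm:Z}.

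Next we construct a genuine tensor. The operator $L\pi=\sqrt Q\,\frac{d}{ds}(\pi\sqrt Q)$ raises the degree of every non-zero polynomial $\pi(s)$ by exactly one. There are therefore a polynomial $\pi$ of degree at most $k-1$ and a constant $c$ with
\[s^{k-1}(1-\mu s)=L\pi+c .\]
Divide by $\sqrt Q$ and compare residues at infinity. By \eqref{eq:gen} and \eqref{eq:leg}, $c=P_{k-1}-\mu P_k=0$. Moreover $\pi(0)\ne0$, since otherwise $L\pi$ would vanish to order less than $k-1$ at $0$. As $s=e^t\eta_2/\eta_1$, the function
\begin{equation}\label{eq:K0}
K_0=\eta_2^k\,y_1+z\varphi_0,\qquad\varphi_0=\eta_1^{k-1}e^{-kt}\pi(s),
\end{equation}
is a symmetric $k$-tensor. We have $Xy_1=\eta_1e^{2kt}(1-\mu s)$ and, by \eqref{eq:XR},
\[X(z\varphi_0)\equiv-\sqrt V\,(\sqrt V\varphi_0)'=-\eta_1^{k+1}e^{kt}s\,L\pi=-\eta_2^k\,\eta_1e^{2kt}(1-\mu s).\]
Thus $XK_0\equiv0$. Since $ZK_0=(k+1)\eta_2^{k+1}\not\equiv0$, the tensor $K_0$ is genuine.

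Finally, let $K\in\cC^p$ be genuine, so that $ZK\ne0$. Replacing $K$ by one of its iterated $y$-derivatives, we may assume that $ZK$ is non-zero and independent of $y$. As long as $K$ has degree at least 2 in $y$, its highest part is annihilated by $Z$ and can be removed as in the proof of Lemma \ref{lm:Z}. So we may assume that $K$ has degree one in $y$. By Lemma \ref{lm:ode}(1), applied after clearing denominators,
\[K\equiv f_0K_0+f_1\Delta+f_2\]
with $f_0,f_1,f_2$ rational in $\eta$ and $f_0\ne0$. Both $ZK=(k+1)\eta_2^{k+1}f_0$ and the coefficient $\pi(0)\eta_1^{k-1}f_0$ of $ze^{-kt}$ are polynomials. Hence $f_0$ is a polynomial, of degree $p-k$, and $p\ge k$.
\end{proof}

\section{Homogeneous manifolds of dimension 3}

We now collect the results of the last two sections.

\begin{teo}\label{teo:main}
A simply connected homogeneous Riemannian $3$-manifold carries a genuine conformal Killing tensor if and only if it is homothetic to one of the following spaces, where $p$ denotes the least degree of such a tensor:
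\begin{enumerate}
\item a symmetric space, with $p=1$;
\item $E(\kappa,\tau)$, where $\kappa\tau\ne0$ and $1-\kappa/4\tau^2=a^2/b^2$ for coprime positive integers $a,b$, with $p=(a+b)/2$ if $a+b$ is even and $p=a+b$ if $a+b$ is odd;
\item $S(k,\mu)$, where $k\ge2$ and $\mu$ is a critical point of the Legendre polynomial $P_k$, with $p=k$.
\end{enumerate}
On all the other spaces, every conformal Killing tensor is a polynomial in the Killing vector fields modulo the metric.
\end{teo}

\begin{proof}
The five symmetric spaces are simply connected and conformally flat. They have a 10-dimensional space of conformal vector fields, while their Killing vector fields span at most 6 dimensions. The other cases of Proposition \ref{pro:list} are covered by Propositions \ref{pro:tri}, \ref{pro:axial}, \ref{pro:nec} and \ref{pro:suff}.
\end{proof}

\begin{teo}\label{teo:dec}
Every Killing tensor on a simply connected homogeneous Riemannian $3$-manifold is decomposable.
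\end{teo}

\begin{proof}
In the non-symmetric cases the same four propositions give $\cK=\cV$, and Lemma \ref{lm:dec} applies. In constant curvature, Killing tensors are polynomials in Killing vector fields by \cite{Ta}, \cite{Th}.

There remains $\Sigma\times\R$ with $\Sigma=S^2$ or $H^2$, where $X=X_\Sigma+z\partial_t$. If a Killing tensor $P\ne0$ satisfies $\partial_tP=\lambda P$, the highest power of $z$ in $XP=0$ gives $\lambda=0$. So all Killing tensors are polynomial in $t$. If one of them depends on $t$, differentiation yields a Killing tensor $tR_0+R_1$ with $R_0\ne0$ and $R_0,R_1$ independent of $t$. Then $X_\Sigma R_0=0$ and $X_\Sigma R_1=-zR_0$, so $R_1$ grows linearly along some geodesic of $\Sigma$. But this geodesic is an orbit of a one-parameter group acting semisimply on the space of Killing tensors, so $R_1$ is a linear combination of exponentials along it, a contradiction. Hence every Killing tensor is a polynomial in $z$ whose coefficients are Killing tensors of $\Sigma$, and \cite{Ta}, \cite{Th} apply again.
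\end{proof}

By the theorem of Ferrand and Obata \cite{Fe}, \cite{Ob}, a compact conformal manifold other than the round sphere has a metric for which all conformal vector fields are Killing. This does not extend to tensors.

\begin{cor}
There is a conformal class on $S^3$, different from the round one, in which every metric carries a genuine conformal Killing tensor of degree at most $2$.
\end{cor}

\begin{proof}
Take the metric $g$ of Example \ref{ex:berger}. It is not conformally round, since by Proposition \ref{pro:axial} all its conformal vector fields are Killing. If $e^{2\phi}g$ has no genuine tensor of degree 1, the Killing vector fields of $g$ annihilate $\phi$. Then $\phi$ is constant, and the genuine 2-tensors of $g$ remain genuine.
\end{proof}

\section{Higher dimensions}

Both mechanisms persist in higher dimensions.

\begin{pro}
For all $r,r'\ge1$, the solvable Lie group $\R\ltimes(\R^r\times\R^{r'})$ with the left-invariant metric $dt^2+e^{-4t}|dy|^2+e^{-6t}|d\tilde y|^2$ carries a genuine conformal Killing $2$-tensor.
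\end{pro}

\begin{proof}
Here $H=z^2+e^{4t}|\eta|^2+e^{6t}|\tilde\eta|^2$. The tensor $K=y_1|\tilde\eta|^2+e^{-2t}z\eta_1$ satisfies $XK=-2e^{-2t}\eta_1H$. If $K-HR$ were Killing for some function $R$, we would have $dR=-2e^{-6t}dy_1$, and this form is not closed.
\end{proof}

For $r=r'=1$ this group is $S(2,0)$. It is conformal to the product of a line with the Darboux surface of type I, and $K$ corresponds to one of the classical quadratic integrals of that surface \cite{KKW}.

\begin{pro}
Let $q\in(0,1)$ be rational. The Berger metric on $S^{2n+1}$, obtained from the round metric by dividing the squared length of the Hopf fibres by $1-q^2$, carries a genuine conformal Killing tensor.
\end{pro}

\begin{proof}
Using the round metric, write covectors of $S^{2n+1}\subset\C^{n+1}$ as pairs $(x,v)$, and let $h$ be the momentum of the Hopf field. Then $H=|v|^2-q^2h^2$ and $X=Y-q^2hJ$. Here $Y$ and $J$ commute, annihilate $|v|^2$ and $h$, and are given by
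\[Yx=v,\qquad Yv=-|v|^2x,\qquad Jx=ix,\qquad Jv=iv .\]
The 1-tensors $u_\pm=v_1\pm iqhx_1$ satisfy $Yu_\pm=\pm iqh\,u_\pm-Hx_1$, whence $Xu_\pm\equiv iqh(\pm1-q)u_\pm$. For $q=a/b$, the tensor $K=u_+^{b+a}u_-^{b-a}$ is therefore conformal Killing, and $YK\equiv2iaqhK\not\equiv0$.

The flows of $Y/|v|$ and $J$ are $2\pi$-periodic. On the dense set where $q^2h/|v|$ is irrational, the closure of an orbit of $X$ thus contains the orbit of $Y$. So $Y$ annihilates every Killing tensor. As $YH=0$, the tensor $K$ is genuine.
\end{proof}

Our classification relies on the integrability of the geodesic flow in dimension 3. We do not know the list of homogeneous spaces with genuine tensors in higher dimensions.

\begin{thebibliography}{99}

\bibitem{dBM} V. del Barco, A. Moroianu, \emph{Conformal Killing symmetric tensors on Lie groups}, J. Lie Theory \textbf{32} (2022), 1--22.

\bibitem{BBM} R. Berto-Cuevas, V. del Barco, A. Moroianu, \emph{Symmetric Killing tensors on almost abelian Lie groups}, arXiv:2509.26195.

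\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.

\bibitem{DS} N. S. Dairbekov, V. A. Sharafutdinov, \emph{On conformal Killing symmetric tensor fields on Riemannian manifolds}, Siberian Adv. Math. \textbf{21} (2011), 1--41.

\bibitem{Da} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{GGL} S. C. W. Goodwin, A. R. Gover, T. Leistner, \emph{Killing scales for conformal Killing tensors of rank two and higher}, arXiv:2611.29124.

\bibitem{Gu} V. Guillemin, \emph{Cosmology in $(2+1)$-dimensions, cyclic models, and deformations of $M_{2,1}$}, Ann. of Math. Studies 121, Princeton, 1989.

\bibitem{HMS} K. Heil, A. Moroianu, U. Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016), 383--400.

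\bibitem{KKW} E. G. Kalnins, J. M. Kress, P. Winternitz, \emph{Superintegrability in a two-dimensional space of nonconstant curvature}, J. Math. Phys. \textbf{43} (2002), 970--983.

\bibitem{Ko} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem{Fe} J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. \textbf{39} (1971).

\bibitem{MN} V. S. Matveev, Y. Nikolayevsky, \emph{On Killing tensors on Riemannian symmetric spaces}, arXiv:2604.27950.

\bibitem{MP} W. H. Meeks III, J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, Contemp. Math. \textbf{570} (2012), 25--110.

\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{Mo} R. Montgomery, \emph{How much does the rigid body rotate? A Berry's phase from the 18th century}, Amer. J. Phys. \textbf{59} (1991), 394--398.

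\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{Ta} M. Takeuchi, \emph{Killing tensor fields on spaces of constant curvature}, Tsukuba J. Math. \textbf{7} (1983), 233--255.

\bibitem{Th} G. Thompson, \emph{Killing tensors in spaces of constant curvature}, J. Math. Phys. \textbf{27} (1986), 2693--2699.

\bibitem{Zi} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982), 181--189.

\end{thebibliography}

\end{document}
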